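# Blocks of Harish-Chandra modules: explicit orders and representation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelfand proposed to present blocks of Harish-Chandra modules by diagrams of vector spaces and to classify their indecomposable objects. We give an explicit order for every block of every connected semisimple Lie group of real rank one with finite center, including $\mathrm{Sp}(n,1)$, $F_{4(-20)}$ and nonlinear covers. We then determine the representation type of every block in arbitrary real rank. The tame blocks form three series of nodal orders and are derived-tame. Finally, we solve the same problem for modules with a fixed regular integral infinitesimal character. For a simple linear group, such a block has finite type if the group or its Vogan dual is compact or a Lorentz group, and is wild otherwise.

## 1. Introduction

At the 1970 International Congress, Gelfand [Ge] proposed to study Harish-Chandra modules in two steps: present each block by a quiver with relations, and then classify the indecomposable representations. For $\mathrm{SL}_2(\mathbb C)$ this had been done by Gelfand and Ponomarev [GP]. For $\mathrm{SL}_2(\mathbb R)$ the second step was carried out in [NR, Bo, CB]. Burban and Gnedin [BG] recently gave a detailed solution through the derived category.

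Khoroshkin treated $\mathrm{SU}(n,1)$ and the Lorentz groups [Kh1, Kh2]. Burban and Drozd proved that the Lorentz blocks are derived-tame. They also record, with attribution to Khoroshkin, that no other noncompact simple group has a tame category of Harish-Chandra modules [BD, §7]. This statement concerns the whole category, and three questions remain.

1. What are the algebras for the other groups of real rank one, $\mathrm{Sp}(n,1)$ and $F_{4(-20)}$? Their composition series are known [BK, Co]. The description of blocks in [BV] does not apply, since these groups are not quasi-split.
2. Which individual blocks are tame?
3. In higher rank, deformations of the infinitesimal character already cause wildness. What happens when this character is fixed? For category $\mathcal O$ and for Harish-Chandra bimodules, see [FNP, BKM, DM].

We answer the first two questions completely, and the third for regular integral characters of linear groups.

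### Main results

Let $G$ be a connected semisimple Lie group with finite center and Lie algebra $\mathfrak g_0$. We consider Harish-Chandra modules of finite length. Three series of completed path algebras will occur.

- $\mathsf{Lin}_n$ has vertices $1,\dots,n$, arrows $c_k\colon k\to k+1$ and $d_k\colon k+1\to k$, and relations $c_{k+1}c_k=0=d_kd_{k+1}$.
- $\mathsf{Zh}_n$ has in addition a loop $z$ at $n$, with $zc_{n-1}=0=d_{n-1}z$.
- $\mathsf{Ge}_n$ has instead two further vertices $\pm$ and arrows $a_\pm\colon n\to\pm$, $b_\pm\colon\pm\to n$, with $b_+a_+=b_-a_-$ and $a_\pm c_{n-1}=0=d_{n-1}b_\pm$.

Thus $\mathsf{Zh}_1=\mathbb C[[z]]$, while $\mathsf{Zh}_2$ and $\mathsf{Ge}_1$ are given by the Zhelobenko and the Gelfand quiver. In Definition 5.2 we attach a further matrix order $\Lambda_\Phi$ to the short roots of a root system $\Phi$.

**Result A** (Theorem 5.4). *Let $G$ be simple of real rank one. Its blocks with integral infinitesimal character lying on at most one wall have the following algebras, where $n\ge2$.*

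| $\mathfrak g_0$ | regular | on one wall |
|---|---|---|
| $\mathfrak{so}(2n-1,1)$ | $\mathsf{Zh}_n$ | $\mathsf{Zh}_1$ |
| $\mathfrak{so}(2n,1)$ | $\Lambda_{B_n}=\mathsf{Ge}_n$ | $\mathsf{Lin}_2$ (short root), $\mathsf{Zh}_1$ (long root) |
| $\mathfrak{su}(n,1)$ | $\Lambda_{A_n}$ | $\mathsf{Lin}_{n+1}$ |
| $\mathfrak{sp}(n,1)$ | $\Lambda_{C_{n+1}}$ | $\mathsf{Lin}_{2n}$ (short root), $\mathsf{Zh}_n$ (long root) |
| $\mathfrak f_{4(-20)}$ | $\Lambda_{F_4}$ | $\mathsf{Lin}_6$ (short root), $\mathsf{Zh}_3$ (long root) |

*All other blocks of these groups have algebra $\mathsf{Zh}_1$, except for one family with algebra $\mathsf{Lin}_{n+1}$ for nonlinear covers of $\mathrm{SU}(n,1)$. For $\mathfrak{sl}_2(\mathbb R)$ the algebras are $\mathsf{Zh}_1$, $\mathsf{Lin}_2$ and $\mathsf{Ge}_1$.*

The first three rows overlap with Khoroshkin's work. To our knowledge, the last two rows and the uniform construction of $\Lambda_\Phi$ are new.

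**Result B** (Theorem 6.1). *A block of $G$ is wild if and only if one of the following holds.*

1. *The real rank of $G$ is at least two.*
2. *The noncompact factor of $\mathfrak g_0$ is $\mathfrak{su}(n,1)$ or $\mathfrak{sp}(n,1)$ with $n\ge2$, or $\mathfrak f_{4(-20)}$, and its infinitesimal character is regular and integral.*

*Every other block has algebra $\mathsf{Lin}_n$, $\mathsf{Zh}_n$ or $\mathsf{Ge}_n$, and is tame and derived-tame.*

So the classification in [BD] covers every block for which Gelfand's problem is tame.

Now let $G$ be linear, and consider a block with regular integral infinitesimal character. Vogan duality [V3] attaches to each simple factor $\mathfrak g_i$ of $\mathfrak g_0$ a real form $\mathfrak g_i^\vee$ of the dual Lie algebra, depending on the block. Call the factor *trivial* if $\mathfrak g_i$ or $\mathfrak g_i^\vee$ is compact. Call it *Lorentzian* if one of them is $\mathfrak{so}(n,1)$ with $n\geq 2$.

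**Result C** (Theorem 7.4). *In such a block, the category of modules on which the center of $U(\mathfrak g)$ acts by scalars is*

1. *of finite type if there is at most one nontrivial factor and it is Lorentzian;*
2. *tame of infinite type if there are exactly two nontrivial factors, both $\mathfrak{so}(3,1)$;*
3. *wild in all other cases.*

These categories are the blocks of $K$-equivariant $D$-modules on the flag variety, twisted by a line bundle. The criterion is invariant under Vogan duality. It gives blocks of finite type with arbitrarily many simple modules and arbitrarily large real rank, for $\mathrm{Sp}(2n,\mathbb R)$ and $\mathrm{Spin}(n+1,n-1)$. We do not treat singular or nonintegral characters in Result C.

### Outline and approach

Section 2 embeds the algebra of a block into endomorphisms of deformed principal series. The use of such deformations follows Soergel [So]. Section 3 computes the layers of this algebra in real rank one. They are those of an affine quasi-hereditary algebra [Kl], a structure which Gaillard [Ga] anticipated for Harish-Chandra modules. Section 4 recasts the composition series in terms of short roots.

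The main step is in Section 5. A colength count shows that the center of $U(\mathfrak g)$ supplies all endomorphisms of the indecomposable projectives, and this determines the order. Sections 6 and 7 deduce the representation types.

### Main notation

We write $K$ for a maximal compact subgroup and $MAN$ for a minimal parabolic subgroup. Gothic letters without the index $0$ denote complexified Lie algebras. The completion of the center of $U(\mathfrak g)$ at the given infinitesimal character is $Z$, with maximal ideal $\mathfrak m$. The ring of formal power series on $\mathfrak a^*$ is $O$. From now on $A$ denotes the basic algebra of a block, and $e_L\in A$ the idempotent of a simple module $L$.

## 2. The algebra of a block

In this section the real rank is arbitrary. We realize $A$ on deformed principal series and collect criteria for wildness.

### 2.1. Deformed principal series

Choose a finite-dimensional $K$-module $F$ sharing a $K$-type with each simple module of the given infinitesimal character. Put $\mathcal P=U(\mathfrak g)\otimes_{U(\mathfrak k)}F$ and $E=\operatorname{End}(\mathcal P)^{\rm op}$. Then $E$ is finite over the center of $U(\mathfrak g)$, and $\mathcal P/\mathfrak m^k\mathcal P$ is a projective generator for the modules killed by $\mathfrak m^k$. So each block is the category of finite-dimensional modules over a basic algebra $A$, which is finite over $Z$ and Morita equivalent to a factor of the completion of $E$; see [BGG].

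Let $I(\sigma,\nu)$ be the normalized principal series. Replace $\nu$ by $\nu+x$, with a formal parameter $x\in\mathfrak a^*$, and project to the block. This gives an $A$-module $V(\sigma,\nu)$ which is free over $O$. The rank of $e_LV(\sigma,\nu)$ is $[I(\sigma,\nu):L]$.

**Lemma 2.1.** *The algebra $A$ acts faithfully on the sum of the modules $V(\sigma,\nu)$.*

*Proof.* Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The algebra $E$ acts on $\mathcal P/\mathfrak n\mathcal P\cong S(\mathfrak a)\otimes F$. On symbols this action is the restriction map
$$(S(\mathfrak p)\otimes\operatorname{End}F)^K\to S(\mathfrak a)\otimes\operatorname{End}F.$$
It is injective because $\operatorname{Ad}(K)\mathfrak a_0=\mathfrak p_0$. Both $E$ and $\mathcal P/\mathfrak n\mathcal P$ are finite over the center, so the action remains faithful after completion. By Frobenius reciprocity, the $M$-multiplicity spaces of the completion are $O$-dual to the deformed principal series. ∎

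### 2.2. Criteria for wildness

We call $A$ *wild* if one of its finite-dimensional quotients is wild, and *tame* otherwise.

Suppose that $\dim\operatorname{Ext}^1$ between distinct simple modules is symmetric and defines a bipartite graph $\Gamma$. If there are no self-extensions, the separated quiver consists of two copies of $\Gamma$. Hence $A/\operatorname{rad}^2A$ has finite, tame or wild type according as $\Gamma$ is Dynkin, Euclidean or neither. In the last case we call $\Gamma$ *wild*. A connected graph which properly contains a Euclidean graph is wild.

**Lemma 2.2.** *If $\dim e_{L'}(\operatorname{rad}^kA/\operatorname{rad}^{k+1}A)e_L\ge3$ for some $k\ge1$, then $A$ is wild.*

*Proof.* Choose a quotient $P$ of $Ae_L$ with $\operatorname{rad}^kP=L'\otimes\mathbb C^3$. For a surjection $f\colon X_1\otimes\mathbb C^3\to X_2$ put
$$M(f)=(P\otimes X_1)/(L'\otimes\ker f).$$
The top of $M(f)$, its $k$-th radical and the action of $\operatorname{rad}^kA$ recover $f$ functorially. An endomorphism which vanishes on the top is nilpotent. So the exact functor $M$ preserves indecomposability and non-isomorphy of these representations of the 3-Kronecker quiver. They include all representations $(1,B,C)$ with square matrices $B,C$. ∎

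**Proposition 2.3.** *If $G$ has real rank $r\ge2$, then every block is wild.*

*Proof.* By Lemma 2.1 some $V(\sigma,\nu)$ is nonzero. It is free over $O$, and $O$ is finite over $Z$. So $\dim A/\mathfrak m^kA$ grows at least like $k^r$. A power of $\operatorname{rad}A$ lies in $\mathfrak mA$, so the radical layers have unbounded dimension. Now apply Lemma 2.2. ∎

### 2.3. Disconnected groups

**Lemma 2.4.** *Let $H$ be a group in Harish-Chandra's class. Let $\mathcal B$ be a block of $H$, and let $\mathcal B_0$ be a block of $H^\circ$ which meets the restriction of $\mathcal B$. Then both have the same representation type. The same holds for their subcategories of modules killed by $\mathfrak m$, and of such modules of Loewy length at most two.*

*Proof.* Let $\mathcal B'$ be the sum of the conjugates of $\mathcal B_0$. Restriction, and induction followed by projection to $\mathcal B$, are exact functors between $\mathcal B$ and $\mathcal B'$. They preserve the subcategories in question. Every $X\in\mathcal B$ is a summand of $\operatorname{Ind}\operatorname{Res}X$.

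Conversely, the adjunction maps give a natural endomorphism $Y\to\operatorname{Res}\operatorname{Ind}Y\to Y$ of the identity functor of $\mathcal B'$. On a simple module it is the scalar $\operatorname{length}(\operatorname{Res}\operatorname{Ind}Y)/[H:H^\circ]$. This scalar is constant on blocks, hence nonzero. So $Y$ is a summand of $\operatorname{Res}\operatorname{Ind}Y$. Such a pair of functors preserves the representation type [Pe]. ∎

## 3. The layers of a block of real rank one

In this section $G$ has real rank one and $O=\mathbb C[[x]]$. We filter $A$ by ideals whose quotients act faithfully on single principal series.

Let $w$ generate the little Weyl group. A *class* $\delta$ is a pair $\{(\sigma,\nu),(w\sigma,-\nu)\}$, represented with $\operatorname{Re}\nu_\delta\ge0$. We write $I_\delta$ and $V_\delta$ for the corresponding modules. The class is *positive* if $\operatorname{Re}\nu_\delta>0$, and *unitary* otherwise. We use the following standard facts [Wa].

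- For positive $\delta$, the module $I_\delta$ has a unique simple quotient $J_\delta$. It is also the unique simple submodule of $I(w\sigma,-\nu)$. The other composition factors are tempered or of the form $J_{\delta'}$ with $\operatorname{Re}\nu_{\delta'}<\operatorname{Re}\nu_\delta$.
- The $J_\delta$ are pairwise non-isomorphic. Every other simple module is a discrete series or a summand of a unitary $I_\delta$. A unitary $I_\delta$ is semisimple, and is reducible only if $\nu=0$ and $w\sigma\cong\sigma$.
- The module $V_\delta\otimes_O\mathbb C((x))$ is absolutely simple. The intertwining operator identifies it with the module for $(w\sigma,-\nu)$, with $x$ replaced by $-x$.

Hence $A$ acts faithfully on $\bigoplus_\delta V_\delta$. The blocks are generated by the relation of occurring in a common principal series. The Casimir element acts on $V_\delta$ by $(\nu+x)^2$, up to a nonzero factor and an additive constant. So $Z$ maps onto $O$ if $\nu\ne0$, and its image always contains $\mathbb C[[x^2]]$.

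For $c\ge0$, let $A_c$ be the quotient of $A$ by the idempotents of all $J_\delta$ with $\operatorname{Re}\nu_\delta>c$.

**Lemma 3.1.** *If $\operatorname{Re}\nu=c$, then $V(\sigma,\nu)$ is a projective $A_c$-module, and $V(\sigma,-\nu)\otimes_O\mathbb C((x))/O$ is an injective $A_c$-module.*

*Proof.* Let $X$ be an $A_c$-module of finite length, and normalize $\mathfrak a$-weights by $\rho$. A weight $\mu$ of $X/\mathfrak nX$ gives a nonzero map from $X$ to some $I(\sigma',\mu)$. If $\operatorname{Re}\mu<0$, the image contains the simple socle. Therefore $\operatorname{Re}\mu\ge-c$.

It follows that all weights of $\mathfrak nX/\mathfrak n^kX$ have real part greater than $-c$. So $X/\mathfrak nX$ and $\varprojlim X/\mathfrak n^kX$ have the same generalized weight space at $-\nu$. The latter is exact in $X$, by exactness of the Jacquet functor [Wa, Ch. 4]. By Frobenius reciprocity, the dual of its $\sigma$-multiplicity space is
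$$\operatorname{Hom}\bigl(X,\,V(\sigma,-\nu)\otimes_O\mathbb C((x))/O\bigr).$$
This proves injectivity. Projectivity follows by taking contragredients. ∎

From now on we assume that $[I_\delta:L]\le1$ throughout the block; Section 4 will verify this. Put
$$S(L)=\{\delta : [I_\delta:L]=1\}.$$
For positive $\delta\in S(L)$, let $d(\delta,L)$ be the depth of $L$ in the Jantzen filtration of $I_\delta$. Order the positive classes $\delta_1,\dots,\delta_s$ by decreasing $\operatorname{Re}\nu$. Let $\mathfrak b_k$ be the ideal generated by the idempotents of $J_{\delta_1},\dots,J_{\delta_k}$. It kills $V_\delta$ for all later and all unitary classes.

**Lemma 3.2.** *Put $\delta=\delta_k$. The space $e_{L'}(\mathfrak b_k/\mathfrak b_{k-1})e_L$ is zero unless $\delta\in S(L)\cap S(L')$. In that case it acts faithfully on $V_\delta$, with image*
$$x^{d(\delta,L)}\operatorname{Hom}_O(e_LV_\delta,e_{L'}V_\delta).$$

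*Proof.* Put $B=A/\mathfrak b_{k-1}$ and $e=e_{J_\delta}$. Let $V'$ be the lattice of the opposite series. Since $x$ acts through $\mathfrak m$, the module $V_\delta$ has simple top and $V'\otimes\mathbb C((x))/O$ has simple socle. By Lemma 3.1,
$$Be\cong V_\delta,\qquad eBe=O,\qquad eB\cong\operatorname{Hom}_O(V',O).$$
Thus $e_{L'}BeBe_L$ is zero or cyclic over $O$, according to the stated condition.

Embed $V_\delta\subset V'$ so that $eV_\delta=eV'$. By the definition of the Jantzen filtration, $e_LV_\delta=x^{d(\delta,L)}e_LV'$. Since $V'/xV'$ has simple socle, $eAe_LV'=eV'$. This gives the image. A cyclic $O$-module with this image acts faithfully. ∎

**Lemma 3.3.** *The algebra $A_0=A/\mathfrak b_s$ has the following properties.*

1. *If all tempered simple modules of the block are discrete series, then $A_0$ is a product of copies of $\mathbb C$.*
2. *Suppose they are the composition factors of one unitary $I_\delta$. Then $A_0$ acts faithfully on $V_\delta$. If $I_\delta$ is simple, $A_0$ is a discrete valuation ring. If $I_\delta$ has length two, then $A_0\cong\mathsf{Lin}_2$, with center $\mathbb C[[x^2]]$.*

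*Proof.* (1) An extension of two discrete series has square-integrable matrix coefficients, so it splits.

(2) The module $V_\delta$ is projective and maps onto every simple $A_0$-module. So it is a faithful projective generator. If $I_\delta$ is simple, then $O$ is finite and free over its subring $A_0$, and hence $A_0$ is regular.

Suppose $I_\delta$ has length two. The character of $V_\delta$ is even in $x$, so both diagonal components of $A_0$ equal $\mathbb C[[x^2]]$. The off-diagonal components are then of rank one over this ring. Their generators have valuations $n,n'\ge1$, since $I_\delta$ is semisimple. Over $\mathbb C[[x^2]]$, the indecomposable projectives have rank two and $V_\delta$ has rank four. So the top of $V_\delta$ has length two. This length equals $\min(2,n)+\min(2,n')$, which forces $n=n'=1$. ∎

In the situations of Lemma 3.3, let $O_\delta$ be the image of $e_LAe_L$ in $\operatorname{End}_O(e_LV_\delta)=O$. It equals $O$ for positive $\delta$. Lemmas 3.2 and 3.3 give the *colength formula*
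$$\dim\Bigl(\prod_{\delta\in S(L)}O_\delta\Big/e_LAe_L\Bigr)=\sum_{\delta\in S(L)\text{ positive}}d(\delta,L)\;-\;\begin{cases}1&\text{if $L$ is a discrete series},\\0&\text{otherwise.}\end{cases}\tag{3.1}$$

## 4. Composition factors and short roots

Let $G$ be simple of real rank one, with $\mathfrak g_0\ne\mathfrak{sl}_2(\mathbb R)$. The multiplicities in this section are classical [BK, Co, Kr]. We derive a uniform form of them which is suited to Section 5.

The group $M$ is connected, so a principal series is determined by a weight in $\mathfrak h^*$. Those with integral weight factor through a linear group. Let $\Phi$ be the root system, with simple roots $\alpha_i$ in Bourbaki's numbering. The line $\mathfrak a^*$ is spanned by a short root $\beta$ in types $A_n,B_n,C_N,F_4$, where all roots of $A_n$ count as short. In type $D_n$ it is spanned by $\beta=e_1$.

Let $\lambda$ be dominant and integral. The classes with infinitesimal character $\lambda$ correspond to the $W_\lambda$-orbits of pairs $\pm\gamma$ with $\gamma\in W\beta$, such that no root is orthogonal to both $\gamma$ and $\lambda$. The deformed series has infinitesimal character $\lambda+x\gamma$. The class is unitary exactly when $(\lambda,\gamma)=0$.

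### 4.1. Regular integral blocks in equal rank

Let $\Phi$ have type $A_n$, $B_n$, $C_N$ with $N\geq3$, or $F_4$. Let $\lambda$ be regular. The classes form the set $\Psi$ of short positive roots. The short simple roots form a path $\eta_1,\dots,\eta_m$ in the Dynkin diagram.

The simple modules are the $J_\gamma$ with $\gamma\in\Psi$, and discrete series $D_0,\dots,D_m$. The complements of their $\tau$-invariants are
$$\operatorname{Asc}(J_\gamma)=\{\alpha\text{ simple}:\langle\gamma,\alpha^\vee\rangle=-1\},\qquad\operatorname{Asc}(D_j)=\{\eta_j,\eta_{j+1}\},$$
where undefined roots are omitted.

In type $F_4$ we write roots by their coefficients. The indices of the roots in $\operatorname{Asc}(J_\gamma)$ are as follows.

| 1232 | 1231 | 1221 | 1121 | 0121 | 1111 | 1110 | 0111 | 0110 | 0011 | 0010 | 0001 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| none | 4 | 3 | 2 | 1 | 3 | 4 | 1, 3 | 1, 4 | 2 | 2, 4 | 3 |

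The *base point* of a simple module is $b(J_\gamma)=\gamma$ or $b(D_j)=0$. Its set of *steps* is $E(L)=\operatorname{Asc}(L)$, except for the following *exceptional* modules, which have one further step.

| type | $L$ | further step |
|---|---|---|
| $C_N$ | $J_{e_i+e_{i+1}}$ with $3\le i<N$ | $e_{i-2}-e_{i+1}$ |
| $C_N$ | $D_{N-1}$ | $e_{N-2}+e_N$ |
| $F_4$ | $J_{0011},\ J_{0001},\ D_0,\ D_2$ | $1110,\ 1220,\ 0111,\ 1231$, respectively |

Every module has at most two steps, and every step has odd height.

**Proposition 4.1.** *The module $L$ occurs in $I_\gamma$ if and only if $\gamma=b(L)+\sum_{\varepsilon\in U}\varepsilon$ for a subset $U\subset E(L)$. It then occurs once, and $d(\gamma,L)=|U|$.*

*Proof.* Put
$$c_L=\sum_{X,k}[X^k/X^{k+1}:L]\,v^kX,$$
where $X$ runs over the standard modules $I_\gamma$ and $D_j$, and $X^k$ is the Jantzen filtration. Modulo $v$, the element $c_L$ is the standard module with quotient $L$. For a simple root $\alpha$ put
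$$I_\gamma C_\alpha=\begin{cases}0&\text{if }\langle\gamma,\alpha^\vee\rangle=0,\\ I_{\gamma-\alpha}+vI_\gamma&\text{if }\langle\gamma,\alpha^\vee\rangle=1,\\ I_{\gamma+\alpha}+v^{-1}I_\gamma&\text{if }\langle\gamma,\alpha^\vee\rangle=-1,\\ D_{j-1}+D_j+2vI_\gamma&\text{if }\gamma=\alpha=\eta_j.\end{cases}$$
We use the Kazhdan–Lusztig–Vogan theorem [LV, V2] together with the Jantzen conjecture [BB], in transposed form. They say that for $\alpha\notin\operatorname{Asc}(J_\gamma)$, the element $c_{J_\gamma}C_\alpha$ is an integral linear combination of the $c_L$. The coefficients can be read off modulo $v$.

We determine $c_\gamma=c_{J_\gamma}$ by descending induction on the height. For the highest short root, $c_\gamma=I_\gamma$.

In the classical types write $\gamma=e_i\pm e_j$ with $i<j$, or $\gamma=e_i$. Take $\alpha=\alpha_{i-1}$ if $i>1$, and the unique element of $\operatorname{Asc}(J_\gamma)$ if $i=1$. The displayed rules carry the asserted formula for $c_{\gamma+\alpha}$ to the asserted formula for $c_\gamma$. Two cases in type $C_N$ need comment.

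- For $\gamma=e_1-e_{N-1}$ one obtains $c_\gamma+c_{e_1+e_N}$.
- For $\gamma=e_i+e_{i+1}$ with $i\ge3$, the term $v^2I_{e_{i-2}+e_i}$ of $c_{\gamma+\alpha}$ contributes $vI_{e_{i-2}+e_i}+v^2I_{e_{i-2}+e_{i-1}}$. This is the further step.

In type $F_4$ take for $\alpha$ the first root listed under $\gamma$. Then $c_{\gamma+\alpha}C_\alpha=c_\gamma$, except for
$$c_{1121}C_{\alpha_3}=c_{1111}+c_{1221},\qquad c_{0011}C_{\alpha_3}=c_{0001}+c_{0111}.$$

For the discrete series, the rules give
$$c_{D_{j-1}}+c_{D_j}=c_{\eta_j}C_{\eta_j}=D_{j-1}+D_j+2vI_{\eta_j}+\sum_\varepsilon\bigl(vI_\varepsilon+v^2I_{\varepsilon+\eta_j}\bigr).$$
Here $\varepsilon$ runs over the roots $\eta_{j\pm1}$ and the further steps of $D_{j-1}$ and $D_j$.

Both discrete series occur in $I_{\eta_j}$, by Schmid's character identity. For $0<j<m$, comparison of two consecutive sums shows
$$S(D_j)\subset\{\eta_j,\ \eta_{j+1},\ \eta_j+\eta_{j+1}\}.$$
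Equality holds because $I_{\eta_{j+1}}$ and $I_{\eta_j+\eta_{j+1}}$ have the same translate to the wall of $\eta_j$, where $D_j$ survives. The formulas for $D_0$ and $D_m$ follow by subtraction. ∎

Let $\Gamma_\Phi$ be the graph on the simple modules which joins $L$ to $J_{b(L)+\varepsilon}$ for each $\varepsilon\in E(L)$. It is bipartite. We call such an edge *twisted* if $L$ is exceptional and $\varepsilon\in\operatorname{Asc}(L)$. The next lemma is read off from Proposition 4.1 and the two tables.

**Lemma 4.2.**

1. *Each $I_\delta$ has at least one factor of depth one and at most one of depth two. The edges among its factors join each factor of depth one to $J_\delta$ and to the factor of depth two.*
2. *Consider the edge from $L$ to $J_\gamma$, where $\gamma=b+\varepsilon$ and $b=b(L)$. If $E(L)=\{\varepsilon\}$, then $S(L)\cap S(J_\gamma)=\{\gamma\}$. If $E(L)=\{\varepsilon,\varepsilon'\}$, the intersection is $\{\gamma,\gamma'\}$, where $\gamma'$ is higher than $\gamma$.*
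   - *For an untwisted edge, $\gamma'=b+\varepsilon+\varepsilon'$, and $J_\gamma,L$ have depths $1,2$ in $I_{\gamma'}$.*
   - *For a twisted edge, $\gamma'=b+\varepsilon'$, and $J_\gamma,L$ have depths $2,1$ in $I_{\gamma'}$.*

### 4.2. The remaining blocks

A block is a *chain of length $n$* if its simple modules are $L_1,\dots,L_n$ and its classes are $n-1$ principal series with factors $L_k,L_{k+1}$. It is a *chain with a loop* if there is one more class, with $I_\delta=L_n$.

**Proposition 4.3.** *Every block not considered in §4.1 is a chain, possibly with a loop. Its length is the index $n$ of the algebra $\mathsf{Lin}_n$ or $\mathsf{Zh}_n$ named in Result A, and the loop occurs exactly for $\mathsf{Zh}_n$. The block satisfies one of the two hypotheses of Lemma 3.3.*

*Proof.* *Type $D_n$, integral $\lambda$.* For regular $\lambda$, the series attached to $e_1,\dots,e_n$ form a chain of length $n$ with a loop. For singular $\lambda$ the principal series are simple [Co]. There are no discrete series, and only the class of $e_n$ can be unitary in a regular block.

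*Equal rank, singular integral $\lambda$.* Let $\Sigma$ be the set of simple roots orthogonal to $\lambda$. Translation from a regular character is exact. It sends the modules $L$ with $\Sigma\subset\operatorname{Asc}(L)$ bijectively to the simple modules and kills the others. It sends $I_\gamma$ to the corresponding principal series or to zero [V1, Ch. 7]. So the multiplicities are given by Proposition 4.1.

If $|\Sigma|\ge2$, a surviving module has $E(L)=\Sigma$. Then $S(L)$ is a single class and determines $L$. So all principal series are simple.

Let $\Sigma=\{\alpha_k\}$. The classes are the pairs $\{\gamma,\gamma+\alpha_k\}$ in $\Psi$, together with the unitary class $\{\alpha_k\}$ if $\alpha_k$ is short. A surviving module lies in one class for each of its steps. Writing $\gamma$ for $J_\gamma$, we obtain the following chains.

- Type $A_n$: $\ e_1-e_k,\dots,e_{k-1}-e_k,\ D_{k-1},\ D_k,\ e_{k+1}-e_{k+2},\dots,e_{k+1}-e_{n+1}$.
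- Type $B_n$: $\ D_0,D_1$ for $k=n$, and a single module with a loop otherwise.
- Type $C_N$, $k<N$: the chain of type $A_{N-1}$, continued by $e_{k+1}+e_N,\dots,e_{k+1}+e_{k+2},\ e_{k-1}+e_{k+1},\dots,e_1+e_{k+1}$.
- Type $C_N$, $k=N$: $\ e_1-e_N,\dots,e_{N-1}-e_N$, with a loop.
- Type $F_4$, $k=1$: $\ 0121,\,0111,\,0110$, with a loop.
- Type $F_4$, $k=2$: $\ 1121,\,0011,\,0010$, with a loop.
- Type $F_4$, $k=3$: $\ 1221,\,0001,\,D_1,\,D_0,\,0111,\,1111$.
- Type $F_4$, $k=4$: $\ 1231,\,D_2,\,D_1,\,0010,\,0110,\,1110$.

*Nonintegral $\lambda$.* For linear $G$ all principal series are simple [SV, Co]. Among our groups only $\mathrm{SU}(n,1)$ has nonlinear covers, and these are treated in [Kr].

Write the weight as $(a;m_1,\dots,m_{n-1};b)$, where the $m_i$ give the parameter of $M$. The series is reducible exactly when $a$ or $b$ lies in $(m_1+\mathbb Z)\setminus\{m_1,\dots,m_{n-1}\}$. In the nonintegral case, exactly $n$ coordinates of $\lambda$ are then congruent modulo $\mathbb Z$, and they are distinct. The $n$ series obtained by choosing $a$ among them form a chain of length $n+1$. Its only tempered module is a discrete series. ∎

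## 5. The orders of real rank one

We now determine $A$, first for chains and then for the blocks of §4.1.

### 5.1. Chains

Put $\mathsf H=\begin{pmatrix}O&xO\\O&O\end{pmatrix}\cong\mathsf{Lin}_2$. Then $\mathsf{Lin}_n$ is the subalgebra of $\mathsf H^{n-1}$ in which the last diagonal entry of each matrix is congruent modulo $x$ to the first diagonal entry of the next. The same congruences define $\mathsf{Zh}_n\subset\mathsf H^{n-1}\times O$ and $\mathsf{Ge}_n\subset\mathsf H^{n-1}\times\mathsf{Ge}_1$.

**Proposition 5.1.** *A chain of length $n$ in Proposition 4.3 has algebra $\mathsf{Lin}_n$, or $\mathsf{Zh}_n$ if it has a loop.*

*Proof.* For $n=1$ this follows from Lemmas 3.2 and 3.3. Let $n\geq2$. Then $\lambda$ lies on at most one wall.

We claim that for distinct classes $\delta,\delta'$, the ring $Z$ maps onto the fibre product $O_\delta\times_{\mathbb C}O_{\delta'}$. It suffices to show that the two classes define smooth curves with distinct tangents in $\operatorname{Spec}Z$.

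For regular $\lambda$ the curves are distinct lines. If $\lambda$ lies on the wall of $\alpha$, coordinates on $\operatorname{Spec}Z$ are the linear forms on $\alpha^\perp$ and the square of $\alpha^\vee$. The class of $\alpha$ gives the last axis, with parameter $x^2$. Any other class gives a smooth curve tangent to the projection of $\gamma$ to $\alpha^\perp$. These projections have the same nonzero length. So two of them are proportional only if they come from the same class. This proves the claim.

The algebra $e_LAe_L$ is local. Hence it is the fibre product if $|S(L)|=2$, and it is $O_\delta$ if $S(L)=\{\delta\}$. Its colength is $|S(L)|-1$. Formula (3.1) now gives $d(\delta,L)=1$ for every positive $\delta\in S(L)$ with $L\ne J_\delta$.

By Lemmas 3.2 and 3.3, the image of $A$ on each reducible series is therefore isomorphic to $\mathsf H$. Each off-diagonal component of $A$ acts on at most one series. So $A$ is the algebra defined by the congruences above. ∎

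### 5.2. The order of a root system

Let $\Phi$ be as in §4.1. For $\delta\in\Psi$, let $U_\delta$ be the free $O$-module with basis $u^\delta_L$, indexed by the $L$ with $\delta\in S(L)$. Let $\operatorname{ht}L$ be the height of $b(L)$.

**Definition 5.2.** For adjacent vertices $L,L'$ of $\Gamma_\Phi$, define an operator $f_{L'L}$ on $\bigoplus_\delta U_\delta$ as follows. For $\delta\in S(L)\cap S(L')$ put
$$f_{L'L}\,u^\delta_L=\begin{cases}u^\delta_{L'}&\text{if }d(\delta,L')>d(\delta,L),\\ \operatorname{sgn}(\operatorname{ht}L'-\operatorname{ht}L)\,x\,u^\delta_{L'}&\text{if }d(\delta,L')<d(\delta,L).\end{cases}$$
The operator kills all other basis vectors. Let $\Lambda_\Phi$ be the closed $\mathbb C$-subalgebra of $\prod_\delta\operatorname{End}_O(U_\delta)$ generated by the $f_{L'L}$ and the coordinate projections $e_L$.

Give $x$ degree two and $u^\delta_L$ degree $d(\delta,L)$. Then every $f_{L'L}$ has degree one. So the quiver of $\Lambda_\Phi$ is the double of $\Gamma_\Phi$. In type $B_n$ the definition gives $\mathsf{Ge}_n$.

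**Example.** For $\mathrm{Sp}(2,1)$ write $i\pm j$ for $J_{e_i\pm e_j}$. The six principal series have the following layers.

| depth 0 | depth 1 | depth 2 |
|---|---|---|
| $1+2$ | $1+3$ | $D_2$ |
| $1+3$ | $1-3,\ 2+3,\ D_2$ | $2-3$ |
| $1-3$ | $1-2,\ 2-3$ | $D_1$ |
| $2+3$ | $2-3$ | |
| $1-2$ | $D_0,\ D_1$ | |
| $2-3$ | $D_1,\ D_2$ | |

So $\Lambda_{C_3}$ is an order in a product of matrix algebras of sizes $3,5,4,2,3,3$. The only minus sign occurs for the arrow $J_{e_2-e_3}\to D_2$ in the second row.

**Proposition 5.3.** *A regular integral block of type $\Phi$ has algebra $\Lambda_\Phi$.*

*Proof.* Here $Z$ is the ring of formal functions on $\mathfrak h^*$ at $\lambda$. It acts on $V_\delta$ by restriction to the line $\lambda+x\delta$.

*Step 1: $Z$ maps onto $e_LAe_L$.* The image of $Z$ in $O^{S(L)}$ is the ring of a union of lines. Its colength is computed from its Hilbert function.

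- For one or two lines the colength is $0$ or $1$.
- A discrete series with two steps gives three coplanar lines. The Hilbert function is $1,2,3,3,\dots$, and the colength is $3$.
- A module $J_\gamma$ with two steps gives four lines, with the relation $b+(b+\varepsilon+\varepsilon')=(b+\varepsilon)+(b+\varepsilon')$. They span a three-dimensional space, since a plane contains at most three short positive roots. The Hilbert function is $1,3,4,4,\dots$, and the colength is $4$.

By Proposition 4.1, these are exactly the values of (3.1). So the image of $Z$ is all of $e_LAe_L$.

*Step 2: choice of arrows.* Consider the edge from $L$ to $J=J_\gamma$, where $\gamma=b+\varepsilon$. By Lemma 3.2 there are $a\in e_LAe_J$ and $a'\in e_JAe_L$ which act on $V_\gamma$ with valuations $0$ and $1$. The product $aa'$ vanishes outside $S(L)\cap S(J)$.

By Step 1, $aa'$ comes from an element of $Z$. Its linear term $\ell$ is nonzero on $\gamma$ and vanishes on $S(L)\setminus S(J)$. If $L$ has two steps, Lemma 4.2(2) and the relation in Step 1 give
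$$\ell(\gamma')=\ell(\gamma)\ \text{ for an untwisted edge},\qquad\ell(\gamma')=-\ell(\gamma)\ \text{ for a twisted edge}.$$
This includes the case $b=0$.

The ring $Z$ maps onto the fibre product belonging to $\gamma$ and $\gamma'$. After multiplying $a'$ by a unit of $Z$, we may therefore assume that $aa'$ acts by $x$ on $e_LV_\gamma$ and by $\pm x$ on $e_LV_{\gamma'}$, with the sign just found.

The Jantzen filtration consists of submodules. So on $V_{\gamma'}$, the arrow which decreases the depth is divisible by $x$. The other arrow is then a unit.

*Step 3: choice of bases.* We may still replace $(a,a')$ by $(ua,u^{-1}a')$ with $u\in Z^\times$. We treat the roots $\delta$ in order of increasing height, using Lemma 4.2(1).

Choose the basis vector of depth two in $V_\delta$ arbitrarily, if there is one. Choose those of depth one so that the arrows into depth two have coefficient $1$. These arrows belong to edges with $\gamma'=\delta$, which were fixed at the lower root $\gamma$.

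Now choose the vector of depth zero arbitrarily. Rescale the edges with $\gamma=\delta$ so that the arrows into depth one have coefficient $1$. This affects only $V_\delta$ and series with higher roots.

At the end, all arrows which increase the depth have coefficient $1$. By Step 2 the arrows act exactly as the $f_{L'L}$. Lemma 2.1 gives $\Lambda_\Phi\subset A$.

*Step 4: generation.* Let $\delta=\delta_k\in S(L)\cap S(L')$. Consider the path which ascends in $I_\delta$ from $L$ to $J_\delta$ and then descends to $L'$. It lies in $\mathfrak b_k$ and acts on $V_\delta$ by $\pm x^{d(\delta,L)}$. Inserting at $J_\delta$ a cycle through a factor of depth one multiplies this by $x$.

By Lemma 3.2, these paths span $e_{L'}(\mathfrak b_k/\mathfrak b_{k-1})e_L$ topologically. By Lemma 3.3(1), the idempotents span $A/\mathfrak b_s$. Hence $\Lambda_\Phi=A$. ∎

**Theorem 5.4.** *The blocks of simple groups of real rank one have the algebras listed in Result A.*

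*Proof.* For $\mathfrak g_0\ne\mathfrak{sl}_2(\mathbb R)$ combine Propositions 4.3, 5.1 and 5.3.

For $\mathfrak{sl}_2(\mathbb R)$ the weight space argument of [BG, §2.1] applies to every finite cover. The weights of a block lie in a coset of $2\mathbb Z$. Let $c$ be the eigenvalue of the Casimir element. The maps between the weights $p-1$ and $p+1$ are invertible unless $p^2-1=c$. There are zero, one or two such $p$, and these cases give $\mathsf{Zh}_1$, $\mathsf{Lin}_2$ and $\mathsf{Ge}_1$. ∎

## 6. Tame and wild blocks

The representation type of all blocks now follows from Proposition 2.3 and the list of orders.

**Theorem 6.1.** *Result B holds for every connected semisimple Lie group with finite center.*

*Proof.* In real rank zero every block has algebra $\mathsf{Lin}_1=\mathbb C$. In real rank at least two use Proposition 2.3. In real rank one, a finite cover of $G$ is the product of a simple group and a compact group. The compact factor does not change the algebras, so Theorem 5.4 applies.

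In types $A_n$ with $n\ge2$, $C_N$ with $N\ge3$, and $F_4$, there are at least two short simple roots. Then $\Gamma_\Phi$ contains the square
$$J_{\eta_1+\eta_2},\quad J_{\eta_1},\quad D_1,\quad J_{\eta_2},$$
and also the vertex $D_0$. So $\Gamma_\Phi$ is wild.

The Gelfand order $\mathsf{Ge}_1$ lies in a hereditary order with the same radical [BG, §5.1]. The matrix descriptions in §5.1 therefore embed each order of the three series in a hereditary order with the same radical. Each simple module induces to a module of length at most two. So these orders are nodal. They are tame by [Dr] and derived-tame by [BD]. ∎

**Remark 6.2.** By Lemma 2.4, the same criterion for wildness holds for disconnected semisimple groups in Harish-Chandra's class.

## 7. Modules with a fixed infinitesimal character

Let $G$ be linear and let $\lambda$ be regular and integral. We determine the type of $\bar A=A/\mathfrak mA$. Satake diagrams and Vogan duality leave only the Lorentzian blocks, and the action of $Z$ then supplies their relations.

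### 7.1. The graph of a block

The simple modules $L_y$ are indexed by parameters $y$. Each parameter has a length, a $K$-orbit on the flag variety, and an involution $\theta_y$ of $\mathfrak h$.

A simple root $\alpha$ is an *ascent* of $y$ if it is noncompact imaginary, or complex with $\theta_y\alpha>0$. It is a *descent* if it is real and satisfies the parity condition, or is complex with $\theta_y\alpha<0$. The corresponding Cayley transforms and cross actions are called *moves*. The set $\tau(y)$ consists of the descents and the compact imaginary simple roots.

We regard $\mathfrak h$ as the space of linear forms in $\mathfrak m$. The following facts are standard.

- **(V1)** Extensions between distinct simple modules are given by the leading coefficients of the Kazhdan–Lusztig–Vogan polynomials. They are killed by $\mathfrak m$ and define a bipartite graph $\Gamma$. Every move gives a simple edge. If $y'$ is longer than $y$ and adjacent to it, and $\tau(y')\not\subset\tau(y)$, then the edge is a move [LV, V2].
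- **(V2)** The dual block has the same graph. Duality replaces $\theta_y$ by $-\theta_y$ and exchanges ascents with descents [V3].
- **(V3)** Suppose a set $J$ of simple roots spans a $\theta_y$-stable subsystem. The parameters reached from $y$ by moves in $J$ form a block of a reductive group with this root system, and have the same polynomials. We call it the *$J$-block* at $y$. Its graph is a subgraph of $\Gamma$ [V1, V3].
- **(V4)** Let $A'$ be a quotient of $A$ in which every simple module other than $L_y$ is supported on the boundary of the orbit of $y$. Then $Z\to e_yA'e_y$ is onto and kills $\mathfrak h^{\theta_y}$. Indeed, under localization [BB], restriction to the orbit identifies $e_yA'e_y$ with a quotient of the completed symmetric algebra of $\mathfrak h/\mathfrak h^{\theta_y}$.
- **(V5)** For $\alpha\notin\tau(y)$, the wall-crossing functor takes $L_y$ to a module of Loewy length at most three with top $L_y$ [V2]. An element $r\in\mathfrak h$ with $\alpha(r)\ne0$ acts nontrivially on it [BeG].

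By (V4), the quiver of $\bar A$ has no loops. By Lemma 2.4, wildness of the graph of a $J$-block may be tested on the connected derived group.

**Lemma 7.1.** *Let $\alpha$ be a complex descent of $y$. Let $\beta$ be a descent orthogonal to $\alpha$, with $\theta_y\alpha\ne-\beta$. Then $\Gamma$ contains a square whose longest vertex is $y$.*

*Proof.* Let $z$ be obtained from $y$ by a move along $\beta$. The cross action of $s_\alpha$ commutes with this move, and $\alpha$ is still a complex descent of $z$. So $y$, $z$, $s_\alpha\times z$, $s_\alpha\times y$ form a closed path. Their involutions are distinct because $\theta_y\alpha\ne-\beta$. ∎

### 7.2. Wild blocks

**Proposition 7.2.** *If $\mathfrak g_0$ is simple and $\Gamma$ is not wild, then the block is trivial or Lorentzian.*

*Proof.* We first list blocks with wild graphs.

- The regular integral blocks of $\mathfrak{su}(n,1)$ and $\mathfrak{sp}(n,1)$ with $n\geq2$, and of $\mathfrak f_{4(-20)}$. This was shown in Theorem 6.1.
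- The blocks of complex simple groups of rank two. The Weyl group elements of lengths one and two form a square, and there are further vertices.
- The block of the discrete series of $\mathrm{Sp}(4,\mathbb R)$. The four discrete series and their three Cayley transforms form a path. Each Cayley transform has a complex ascent, which gives three branch points.
- The block of the discrete series of split $G_2$. The three discrete series and their two Cayley transforms form a path. Each Cayley transform is followed by two complex ascents, so the graph properly contains $\widetilde D_6$.

Now let $y$ be a parameter on the open orbit. Then $\theta_y$ is described by the Satake diagram. A white node is real if it has no black neighbor and no arrow, and is a complex descent otherwise. We go through the noncompact simple Lie algebras other than $\mathfrak{so}(n,1)$.

*Case 1.* Consider the following algebras:

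- $\mathfrak{su}(p,q)$ and $\mathfrak{sp}(p,q)$ with $p>q$;
- $\mathfrak{su}(p,p)$ with $p\ge3$, and $\mathfrak{so}^*(4k+2)$;
- $\mathfrak e_{6(2)}$, $\mathfrak e_{6(-14)}$ and $\mathfrak f_{4(-20)}$;
- the complex simple algebras of rank at least two.

Each has a Satake subdiagram of one of the first two kinds listed above. By (V3), $\Gamma$ is wild.

*Case 2.* Consider the following algebras:

- $\mathfrak{su}^*(2n)$ with $n\ge3$, and $\mathfrak{sp}(p,p)$ with $p\ge2$;
- $\mathfrak{so}^*(4k)$ with $k\ge3$;
- $\mathfrak e_{6(-26)}$, $\mathfrak e_{7(-5)}$, $\mathfrak e_{7(-25)}$ and $\mathfrak e_{8(-24)}$.

Each has two orthogonal white nodes $\alpha,\beta$ with black neighbors and with distinct restrictions to $\mathfrak a$. Lemma 7.1 gives a square. The rank one subdiagram through $\alpha$ has type $\mathfrak{so}(k,1)$ with $k\ge4$. Its $J$-block has at least three elements, and only two of them lie on the square. So $\Gamma$ is wild.

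*Case 3.* Let $\mathfrak g_0=\mathfrak{so}(p,q)$ with $q\ge2$ and $p\ge q+3$. Put $y'=s_{\alpha_q}\times y$. Then $\theta_{y'}$ is $-1$ on $e_1,\dots,e_{q-1},e_{q+1}$ and $+1$ on the other coordinates. So $\alpha_{q-1}$ is a complex descent of $y'$. The root $\alpha_{q+1}$ is also a descent, as one sees in the $J$-block of type $\mathfrak{so}(p-q+1,1)$. Lemma 7.1 gives a square which does not contain $y$. So $\Gamma$ is wild.

*Case 4.* It remains to treat the split forms and $\mathfrak{so}(n+1,n-1)$ with $n\ge3$. These have no black nodes. The dual of $y$ lies on a closed orbit and defines a Vogan diagram of $\mathfrak g_0^\vee$. Its painted nodes correspond to the real descents of $y$.

A painted node and an imaginary neighbor span $\mathfrak{su}(2,1)$, $\mathfrak{sp}(4,\mathbb R)$, split $\mathfrak g_2$, or $\mathfrak{so}(4,1)$. By (V2) and (V3), only the last is possible. So a painted node is joined to each imaginary neighbor by a double bond, and is the short root of that pair.

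If $\mathfrak g_0$ is split, all nodes are imaginary. Either none is painted and $\mathfrak g_0^\vee$ is compact, or the diagram is $B_n$ with only the short node painted. In the second case $\mathfrak g_0^\vee=\mathfrak{so}(2n,1)$, where $n\ge1$.

If $\mathfrak g_0=\mathfrak{so}(n+1,n-1)$ with $n\ge4$, the imaginary nodes form a diagram $A_{n-2}$ with at least two nodes. So none is painted, and $\mathfrak g_0^\vee=\mathfrak{so}(2n-1,1)$.

For $n=3$, the dual form is $\mathfrak{so}(5,1)$ or $\mathfrak{sl}_4(\mathbb R)$. The split case, applied to the dual block, excludes $\mathfrak{sl}_4(\mathbb R)$. ∎

### 7.3. Blocks of finite type

**Proposition 7.3.** *If $\mathfrak g_0$ is simple and the block is Lorentzian, then $\bar A$ has finite type.*

*Proof.* First let $\mathfrak g_0=\mathfrak{so}(n,1)$. By Section 5, $Z$ maps onto every $e_LAe_L$. So all cycles vanish in $\bar A$. For $\mathsf{Zh}_k$, the algebra $\bar A$ has radical square zero and its graph is a path.

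For $\mathsf{Ge}_k$, the only nonzero paths of length two are $a_\mp b_\pm$. The projectives at $\pm$ are injective. Factoring out their socles removes just two indecomposable modules [DK, §9.2]. The quotient has radical square zero and a Dynkin graph. So $\bar A$ has finite type in both cases.

Now let $\mathfrak g_0^\vee$ be a Lorentz algebra. We may take $G=\mathrm{Spin}(n+1,n-1)$ or $G=\mathrm{Sp}(2n,\mathbb R)$. By (V2), the moves are those of a Lorentz block in reverse order. In the first case they form a descending path with $n$ vertices.

In the second case the only Cayley transform is along the long simple root, and it has type I in $\mathrm{Sp}(2n,\mathbb R)$. So there is one longest parameter, followed by two descending paths with $n$ vertices each.

In both cases $\tau(y)$ is nonempty unless $y$ is shortest, and parameters of different lengths have disjoint $\tau$-invariants. By (V1) there are no further edges. Thus $\Gamma$ is a path in which every vertex has at most one longer neighbor.

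We claim that $Z$ maps onto $e_y(A/\operatorname{rad}^3A)e_y$. If $y$ has no longer neighbor, this follows from (V4). Otherwise let $\alpha$ be an ascent of $y$, and let $c$ be the cycle of length two through the longer neighbor.

By (V4), the algebra $e_y(A/\operatorname{rad}^3A)e_y$ is spanned by $c$ and the image of $Z$. Moreover, every $r\in\mathfrak h^{\theta_y}$ maps to a multiple of $c$. Since $\alpha$ is not real, some such $r$ has $\alpha(r)\ne0$. Its image is nonzero by (V5). This proves the claim.

Hence every cycle of length two lies in $\operatorname{rad}^3\bar A$. A longer cycle in the double of a tree contains a cycle of length two. So the ideal $\mathfrak c\subset\bar A$ generated by these cycles satisfies
$$\mathfrak c\subset\mathfrak c\operatorname{rad}\bar A+(\operatorname{rad}\bar A)\,\mathfrak c,$$
and therefore $\mathfrak c=0$.

It follows that $\bar A$ is a quotient of the path algebra of the double of $\Gamma$ modulo all cycles of length two. This is a string algebra in which every string runs along $\Gamma$ in one direction. It has finitely many strings, and so has finite type [BR]. ∎

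**Theorem 7.4.** *Result C holds for every connected linear semisimple Lie group.*

*Proof.* After passing to a finite cover, $G$ is a product of simple groups. Then $\bar A$ is the tensor product of the algebras of the factors, and $\Gamma$ is the Cartesian product of their graphs.

A factor is trivial exactly when it admits no moves. In that case it contributes the algebra $\mathbb C$, by (V4). If there is at most one nontrivial factor, Propositions 7.2 and 7.3 apply.

Suppose there are at least two nontrivial factors. Then $\Gamma$ contains a square. So it is wild unless there are exactly two, each with a single edge as its graph. By Proposition 7.2 these factors are Lorentzian. The only Lorentzian block with two simple modules is that of $\mathfrak{so}(3,1)$.

In this case $\bar A=N\otimes N$, where $N=\mathsf{Zh}_2/\mathfrak m\mathsf{Zh}_2$ is the path algebra of an oriented cycle of length two modulo its radical square. The algebra $\bar A$ is self-injective. Its quotient by the socle has radical square zero and graph $\widetilde A_3$. So $\bar A$ is tame of infinite type. ∎
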